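# A three-replica proof of the local risk bound for Q-aggregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mourtada, Vaškevičius and Zhivotovskiy proved that, in bounded random-design regression, the risk of the Q-aggregation estimator exceeds the local entropic complexity of the prior by at most $O(\log(3/\delta)/n)$, with probability $1-\delta$. We give a self-contained one-page proof with better constants. It uses first-order optimality, one quadratic identity, Jensen's inequality and the bound $e^{-s}\le 1-s+s^2$. It needs no symmetrization, contraction principle or union bound. We also recover the two fixed-design theorems of their paper with the original constants.

## 1. The theorem

Let $(X_i,Y_i)_{i\le n}$ be i.i.d. with law $P$ on $\mathcal X\times\mathbb R$, and let $P_n$ be the empirical measure. We write $Pg$ and $P_ng$ for the integrals of a function $g(x,y)$. The risk and empirical risk of a predictor $f$ are
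$$R(f)=P(f(x)-y)^2,\qquad R_n(f)=P_n(f(x)-y)^2 .$$

Let $(f_\theta)_{\theta\in\Theta}$ be a jointly measurable family of predictors indexed by an arbitrary measurable space, and let $\pi$ be a fixed prior on $\Theta$. For a probability measure $\rho$ on $\Theta$, put
$$f_\rho=\int f_\theta\,\rho(d\theta),\qquad \rho[R]=\int R(f_\theta)\,\rho(d\theta),\qquad \rho[R_n]=\int R_n(f_\theta)\,\rho(d\theta).$$
The *Q-aggregation estimator* with inverse temperature $\beta$ is $\hat f=f_{\hat\rho}$, where $\hat\rho$ minimizes
$$\tfrac12\,\rho[R_n]+\tfrac12\,R_n(f_\rho)+\tfrac1\beta\,\mathrm{KL}(\rho,\pi).\tag{1}$$
Let $\pi_\eta$ be the probability measure proportional to $e^{-\eta R(f_\theta)}\pi(d\theta)$. The number $\pi_\eta[R]$ is the *local entropic complexity*.

**Theorem 1.** *Assume that $|Y|\le b$ almost surely and $|f_\theta|\le b$ for all $\theta$. If $0<\beta\le n/(192b^2)$, then*
$$\mathbb E\exp\Big(\tfrac{4\beta}{3}\big(R(\hat f)-\pi_{\beta/3}[R]\big)\Big)\le 1 .\tag{2}$$
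*Consequently $\mathbb E R(\hat f)\le\pi_{\beta/3}[R]$, and for every $\delta\in(0,1)$, with probability at least $1-\delta$,*
$$R(\hat f)\le \pi_{\beta/3}[R]+\frac{3\log(1/\delta)}{4\beta}.\tag{3}$$

### Previous results

The main theorem of Mourtada, Vaškevičius and Zhivotovskiy [10, Theorem 3] has the same hypotheses and the same estimator. It states (3) for $\beta=c_1n/b^2$, with remainder $c_2b^2\log(3/\delta)/n$ and universal constants $c_1,c_2$. Their proof requires $c_1\le1/576$. Theorem 1 gives this for every $c_1\le 1/192$, with $c_2=3/(4c_1)$. For example, $c_1=1/192$ gives $c_2=144$.

The estimator goes back to Audibert [1] and Rigollet [11]. Non-local deviation bounds are due to Dai, Rigollet and Zhang [3] in fixed design and to Lecué and Rigollet [7] in random design. The latter treat finite classes and general strongly convex Lipschitz losses, with a linear penalty in place of KL.

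The proof in [10] builds on [7] and is the only earlier proof of the local random-design bound that I know. It defines an oracle through an auxiliary variational problem and splits the error into three terms, joined by a union bound:

- the first is bounded using symmetrization, the contraction principle, entropy duality and Hoeffding's lemma;
- the second needs another round of symmetrization, entropy duality and Hoeffding's lemma;
- the third needs Bernstein's inequality.

Recent work on Q-aggregation quotes [7] or follows its proof [5, 12]. A short leave-one-out argument for exponential weights appears in [4], but it concerns a different estimator and gives bounds only in expectation.

### What is new

Up to a constant factor, the derivative of the risk part of (1) along a segment is the average of
$$K=(u-w)(u+2v+w)$$
over three independently drawn residuals $u,v,w$, the "replicas". The factor $u-w$ shows that $K^2\le 64b^2(u-w)^2$. A quadratic identity then leaves exactly a spare term $(u-w)^2$ to pay for the fluctuations of $K$. The whole probabilistic argument thus reduces to one Laplace transform of a sum of bounded i.i.d. real variables.

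The general tools are known. Localized priors are due to Catoni [2] (see also Zhang [13]) and were applied to this problem in [10]. Perturbing the minimizer along a segment is used in [3], and Step 1 below plays the role of Lemmas 1 and 2 of [10]. Product posteriors are a familiar way to treat quadratic functionals in PAC-Bayesian bounds [1, 6, 9]. A pairwise variance offset is used in [7] for the linear half of the objective. The proof below does not rely on any of these papers.

## 2. Proof of Theorem 1

Let $\mu=\pi_{\beta/3}$. For $(\theta_1,\theta_2,\theta_3)\in\Theta^3$, define functions of $(x,y)$ by
$$u=f_{\theta_1}(x)-y,\quad v=f_{\theta_2}(x)-y,\quad w=f_{\theta_3}(x)-y,\qquad K=(u-w)(u+2v+w).$$
With the sample and $(x,y)$ held fixed, let $\langle\cdot\rangle$ denote the average over
$$(\theta_1,\theta_2,\theta_3)\sim\hat\rho\otimes\hat\rho\otimes\mu .$$
By Fubini's theorem, this average commutes with $P$ and $P_n$. Put $m=\langle u\rangle=\langle v\rangle=\hat f(x)-y$. Then
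$$Pm^2=R(\hat f),\qquad P\langle u^2\rangle=\hat\rho[R],\qquad P\langle w^2\rangle=\mu[R],$$
and by independence
$$\langle K\rangle=\langle u^2-w^2\rangle+2m\,(m-\langle w\rangle).\tag{4}$$

**Step 1: optimality.** Let $\rho_t=(1-t)\hat\rho+t\mu$ for $t\in[0,1]$. We have
$$\rho_t[R_n]+R_n(f_{\rho_t})=P_n\Big[(1-t)\langle u^2\rangle+t\langle w^2\rangle+\big((1-t)m+t\langle w\rangle\big)^2\Big].$$
By (4), the derivative of this expression at $t=0$ is $-P_n\langle K\rangle$. By convexity, $\mathrm{KL}(\rho_t,\pi)\le(1-t)\mathrm{KL}(\hat\rho,\pi)+t\,\mathrm{KL}(\mu,\pi)$. Both divergences on the right are finite, since (1) is finite at $\mu$. As $\hat\rho$ minimizes (1), letting $t\downarrow0$ gives
$$\beta P_n\langle K\rangle\le 2\,\mathrm{KL}(\mu,\pi)-2\,\mathrm{KL}(\hat\rho,\pi).$$
Since $\log(d\pi_\eta/d\pi)=-\eta R(f_\theta)+c_\eta$ for a constant $c_\eta$,
$$\mathrm{KL}(\rho,\pi)=\mathrm{KL}(\rho,\pi_\eta)-\eta\,\rho[R]+c_\eta .\tag{5}$$
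Applying (5) with $\eta=\beta/3$ to $\rho=\mu$ and $\rho=\hat\rho$, we obtain
$$\beta P_n\langle K\rangle+2\,\mathrm{KL}(\hat\rho,\mu)\le\tfrac{2\beta}3\,P\langle u^2-w^2\rangle.\tag{6}$$

**Step 2: an identity.** At every $(x,y)$,
$$3\langle K\rangle-2\langle u^2-w^2\rangle=4\big(m^2-\langle w^2\rangle\big)+\langle(u-w)^2\rangle+2\langle(m-w)^2\rangle,\tag{7}$$
because both sides equal $\langle u^2-w^2\rangle+6m^2-6m\langle w\rangle$. Drop the last term, apply $\frac\beta3P$, and use (6). This yields
$$\tfrac{4\beta}3\big(R(\hat f)-\mu[R]\big)\le\langle H\rangle-2\,\mathrm{KL}(\hat\rho,\mu),\qquad H:=\beta(P-P_n)K-\tfrac\beta3P(u-w)^2.\tag{8}$$

**Step 3: one exponential moment.** Let $\varphi$ be the density of $\hat\rho\otimes\hat\rho\otimes\mu$ with respect to $\mu^{\otimes3}$, so that $\langle\log\varphi\rangle=2\,\mathrm{KL}(\hat\rho,\mu)$. By Jensen's inequality,
$$\exp\big(\langle H\rangle-2\,\mathrm{KL}(\hat\rho,\mu)\big)\le\langle e^H/\varphi\rangle\le\int e^H\,d\mu^{\otimes3}.\tag{9}$$
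The measure $\mu$ does not depend on the sample. To prove (2), it therefore suffices to show that $\mathbb Ee^H\le1$ for each fixed triple.

We have $|K|\le8b\,|u-w|\le16b^2$. Hence $s=\beta K/n$ lies in $[-1,1]$, where $e^{-s}\le1-s+s^2$. Since the observations are independent,
$$\mathbb E\,e^{\beta(P-P_n)K}=e^{nPs}\,(Pe^{-s})^n\le e^{nP(s^2)}\le\exp\Big(\frac{64b^2\beta^2}{n}P(u-w)^2\Big)\le\exp\Big(\frac\beta3P(u-w)^2\Big).$$
Thus $\mathbb Ee^H\le1$, which proves (2). The bound in expectation follows by Jensen's inequality, and (3) by Markov's inequality. ∎

This completes the proof of the main theorem. The remaining sections are supplements.

## 3. The fixed-design theorems

Now let the $X_i$ be deterministic, and let $Y_i=f^\star(X_i)+Z_i$ with i.i.d. centered noise $Z_i$. The predictors need not be bounded. Let $P$ be the average of the laws of the pairs $(X_i,Y_i)$, and write $\|g\|_n^2=\frac1n\sum_ig(X_i)^2$. Then $R(f)=\|f-f^\star\|_n^2+\operatorname{Var}Z_1$.

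Parts (a) and (b) below are Theorems 2 and 1 of [10], respectively.

**Theorem 2.**

(a) *Suppose that $\mathbb Ee^{\lambda Z_1}\le e^{\lambda^2\sigma^2/2}$ for all real $\lambda$. The Q-aggregation estimator with $\beta=n/(12\sigma^2)$ satisfies, with probability at least $1-\delta$,*
$$R(\hat f)\le\pi_{\beta/3}[R]+\frac{18\sigma^2\log(1/\delta)}{n}.$$

(b) *Suppose that $Z_1\sim N(0,\sigma^2)$ and $\beta=n/(8\sigma^2)$. Let $\tilde\rho\propto e^{-\beta R_n(f_\theta)}\pi(d\theta)$ be the exponential weights posterior, which minimizes $\rho[R_n]+\mathrm{KL}(\rho,\pi)/\beta$. Then*
$$\mathbb ER(f_{\tilde\rho})\le\pi_{\beta/2}[R].$$

*Proof.* For $\eta>0$, both $\pi_\eta[R]$ and $\mathrm{KL}(\pi_\eta,\pi)$ are finite, because $re^{-\eta r}$ is bounded on $[0,\infty)$. Each objective is therefore finite at $\pi_\eta$, and hence at its minimizer. So $\|f_\theta\|_n^2$ is integrable under $\pi_\eta$, $\hat\rho$ and $\tilde\rho$.

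(a) Steps 1 and 2 need only this integrability, so (8) holds. Put $g=f_{\theta_1}-f_{\theta_3}$. Since $K$ is affine in $y$ with slope $-4g(x)$,
$$\frac H2=\frac{2\beta}n\sum_iZ_i\,g(X_i)-\frac\beta6\|g\|_n^2,\qquad \mathbb Ee^{H/2}\le\exp\Big[\Big(\frac{2\beta^2\sigma^2}n-\frac\beta6\Big)\|g\|_n^2\Big]=1 .$$
Here $H$ does not involve $\theta_2$. Divide (8) by two and apply Jensen's inequality as in (9), now to $\hat\rho\otimes\mu$:
$$\exp\Big(\tfrac{2\beta}3\big(R(\hat f)-\mu[R]\big)\Big)\le\int e^{H/2}\,d\mu^{\otimes2}.$$
Markov's inequality gives the claim.

(b) Let $\mu=\pi_{\beta/2}$. Comparing the objective at $\tilde\rho$ and $\mu$, and using (5) and $\mathrm{KL}(\tilde\rho,\mu)\ge0$, we get
$$\tilde\rho[R_n]-\mu[R_n]\le\tfrac12\big(\tilde\rho[R]-\mu[R]\big).$$
Up to a term independent of $f$, we have $R_n(f)=R(f)-\frac2n\sum_iZ_if(X_i)$. Therefore
$$\tilde\rho[R]-\mu[R]\le\frac4n\sum_iZ_i\big(f_{\tilde\rho}(X_i)-f_\mu(X_i)\big).\tag{10}$$

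As in [8, 10], we integrate by parts. Differentiating the weights gives
$$\frac{\partial f_{\tilde\rho}(X_i)}{\partial Z_i}=\frac{2\beta}n\operatorname{Var}_{\theta\sim\tilde\rho}f_\theta(X_i).$$
Both $f_{\tilde\rho}(X_i)$ and this derivative grow at most polynomially in $Z$, since $\tilde\rho[R_n]\le\mu[R_n]+\mathrm{KL}(\mu,\pi)/\beta=O(1+|Z|^2)$. So the Gaussian formula $\mathbb E[Z_iG(Z)]=\sigma^2\,\mathbb E[\partial_iG(Z)]$ applies, and the right side of (10) has mean
$$\frac{8\sigma^2\beta}{n^2}\,\mathbb E\sum_i\operatorname{Var}_{\theta\sim\tilde\rho}f_\theta(X_i)=\mathbb E\big(\tilde\rho[R]-R(f_{\tilde\rho})\big).$$
Take expectations in (10) and cancel the finite term $\mathbb E\tilde\rho[R]$. ∎

## 4. Other comparators and localization levels

The proof in [10] passes through an inequality with a general comparator $\gamma$. The same three steps give that inequality too, and they allow $1/3$ to be replaced by any $a\in[0,1/2)$.

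**Proposition 3.** *In the bounded random-design setting, let $0\le a<\frac12$ and $0<\beta\le(1-2a)n/(64b^2)$. For each fixed probability measure $\gamma$ on $\Theta$, with probability at least $1-\delta$,*
$$R(\hat f)+\frac a{1-a}\int P(f_\theta-\hat f)^2\,\gamma(d\theta)\le\gamma[R]+\frac{\mathrm{KL}(\gamma,\pi_{a\beta})+\frac12\log(1/\delta)}{(1-a)\beta}.$$

*Proof.* Let $\mu=\pi_{a\beta}$. We may assume that $\mathrm{KL}(\gamma,\mu)<\infty$. Draw $\theta_3$ from $\gamma$, and move toward $\gamma$ in Step 1. Then (6) becomes
$$\beta P_n\langle K\rangle+2\,\mathrm{KL}(\hat\rho,\mu)\le2a\beta\,P\langle u^2-w^2\rangle+2\,\mathrm{KL}(\gamma,\mu).$$
In place of (7), use
$$\langle K\rangle-2a\langle u^2-w^2\rangle=2(1-a)\big(m^2-\langle w^2\rangle\big)+(1-2a)\langle(u-w)^2\rangle+2a\langle(m-w)^2\rangle .$$
Both sides equal $(1-2a)\langle u^2-w^2\rangle+2m^2-2m\langle w\rangle$.

Put $H=\beta(P-P_n)K-(1-2a)\beta P(u-w)^2$. The last two displays and Jensen's inequality, as in (9), give
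$$2(1-a)\beta\big(R(\hat f)-\gamma[R]\big)+2a\beta\,P\langle(m-w)^2\rangle-2\,\mathrm{KL}(\gamma,\mu)\le\log\int e^H\,d(\mu\otimes\mu\otimes\gamma).$$
Since $64b^2\beta/n\le1-2a$, the computation in Step 3 again gives $\mathbb Ee^H\le1$. Markov's inequality finishes the proof. ∎

For example, take $a=1/3$, a uniform prior on $f_1,\dots,f_M$, and $\gamma$ the point mass at a best predictor, whose risk is $R_\star$. We recover the instance-adaptive bound of [10, Proposition 1]: with probability at least $1-\delta$,
$$R(\hat f)-R_\star\le\frac3{2\beta}\log\sum_{j=1}^Me^{-\beta(R(f_j)-R_\star)/3}+\frac{3\log(1/\delta)}{4\beta}.$$

**No $a>1/2$ is possible.** Taking $\gamma=\pi_{a\beta}$ in Proposition 3 gives a bound by $\pi_{a\beta}[R]$ for every $a\in[0,1/2)$. Now let $a>1/2$, and take $Y=0$, $f_0=0$ and $f_1=1$. Fix $0<p<\min(1,a-\frac12)$, and choose the prior with odds
$$\frac{\pi(\{1\})}{\pi(\{0\})}=\frac p{1-p}\,e^{\beta(1/2+p)} .$$
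As a function of $t=\rho(\{1\})$, the objective (1) is strictly convex, with derivative
$$t-p+\frac1\beta\log\frac{t(1-p)}{(1-t)p}.$$
Its minimizer is therefore $t=p$, so $R(\hat f)=p^2$ for every sample. On the other hand,
$$\pi_{a\beta}[R]\le\frac p{1-p}\,e^{-\beta(a-1/2-p)}.$$
With $\beta=c_1n$ and $\delta$ fixed, the bound $R(\hat f)\le\pi_{a\beta}[R]+c_2\log(3/\delta)/n$ thus fails for large $n$, whatever the constants $c_1,c_2>0$. We make no claim about the endpoint $a=1/2$.
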